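\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{Classical solutions for fractional diffusion equations with nonlinearities of minimal smoothness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which uniformly parabolic nonlinearities $\varphi$ every bounded weak solution of
$$
\partial_tu+(-\Delta)^{\sigma/2}\varphi(u)=0,\qquad x\in\R^N,\ t>0,
$$
is classical. For $1<\sigma<2$ this happens if and only if $\varphi\in C^1$. For $0<\sigma\le1/2$ it always happens. For $1/2<\sigma<1$ it is enough that $\varphi'$ have one-sided limits, so that corners of any size are allowed. The order $\sigma=1$ is exceptional: $C^1$ is not enough, and a modulus of continuity for $\varphi'$ guarantees classical solutions exactly when it satisfies Dini's condition.
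\end{abstract}

\section{Introduction}

The subject of this paper is the smoothness that the nonlinearity must have in order that the bounded weak solutions of
\begin{equation}\label{eq:main}
\partial_tu+(-\Delta)^{\sigma/2}\varphi(u)=0\quad\text{in }Q=\R^N\times(0,\infty)
\end{equation}
be classical. Here $N\ge1$, $0<\sigma<2$, $\varphi(0)=0$, and $\varphi$ is \emph{uniformly parabolic}: on each bounded interval there is a constant $\Lambda$ such that
\begin{equation}\label{eq:up}
\Lambda^{-1}\le\frac{\varphi(s')-\varphi(s)}{s'-s}\le\Lambda,\qquad s\ne s'.
\end{equation}
Every $C^1$ function with positive derivative has this property.

A \emph{weak solution} is a distributional solution $u\in C([0,\infty);L^1(\R^N))$ with $\varphi(u)\in L^2_{\rm loc}((0,\infty);\dot H^{\sigma/2}(\R^N))$. Bounded weak solutions are H\"older continuous, as shown by Athanasopoulos and Caffarelli \cite{AC}. We call $u$ \emph{classical} if in addition $\partial_tu$, and hence $(-\Delta)^{\sigma/2}\varphi(u)$, is continuous in $Q$.

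V\'azquez, de Pablo, Quir\'os and Rodr\'iguez \cite[Theorem 1.1]{VPQR} proved that bounded weak solutions are classical, with $\partial_tu$ H\"older continuous, if $\varphi\in C^{1,\gamma}$, $0<\gamma<1$, $\varphi'>0$ and $1+\gamma>\sigma$. The linear theory developed since then gives more. The function $v=\varphi(u)$ solves
\begin{equation}\label{eq:nondiv}
\partial_tv+a(-\Delta)^{\sigma/2}v=0,\qquad a=\varphi'(u).
\end{equation}
Schauder estimates for such equations, see Jin and Xiong \cite{JX}, remove the restriction $1+\gamma>\sigma$, and the estimates of Dong, Jin and Zhang \cite{DJZ} cover every $\varphi$ with a Dini continuous derivative. We regard these consequences as known, and we know of no result below the Dini condition, which is the natural limit of the linear theory.

\medskip

\noindent{\sc Classical solutions.} Our main result goes below that limit for every order $\sigma\ne1$.

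\begin{Theorem}\label{th:main}
Let $\varphi$ be uniformly parabolic, and let $u$ be a bounded weak solution of \eqref{eq:main}. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $0<\sigma\le1/2$;
\item[\rm(ii)] $1/2<\sigma<1$, and $\varphi'$ has one-sided limits at every point;
\item[\rm(iii)] $\sigma=1$, and $\varphi'$ is locally Dini continuous;
\item[\rm(iv)] $1<\sigma<2$, and $\varphi\in C^1(\R)$.
\end{enumerate}
Then $u$ is classical. More precisely, $\partial_tu$ and $(-\Delta)^{\sigma/2}\varphi(u)$ are bounded and uniformly continuous in every strip $\R^N\times[\tau,T]$, $0<\tau<T$. In cases {\rm(i)} and {\rm(ii)} they are H\"older continuous there.
\end{Theorem}

In (ii) the derivative may be modified on a null set. Case (iii) is the known one, and is included because the proof takes a few lines. By \cite[Theorem 1.1]{Kw}, the conclusion implies that the principal value integral defining $(-\Delta)^{\sigma/2}\varphi(u)$ converges, and that \eqref{eq:main} holds, at every point. In particular, for $\sigma\neq1$ the conditions $\varphi\in C^1$, $\varphi'>0$ suffice.

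The proof uses that all the derivatives $z=\partial_tv,\partial_1v,\dots,\partial_Nv$ solve the \emph{same} linear equation,
\begin{equation}\label{eq:adj}
\partial_t(bz)+(-\Delta)^{\sigma/2}z=0,\qquad b=1/a.
\end{equation}
For a merely continuous coefficient we have no pointwise bound for a single solution, but we can control the quotient of two of them. When $\sigma>1$ this leads to an alternative at each point and scale. As long as $\nabla v$ decays, it does so fast enough to make the integral defining $(-\Delta)^{\sigma/2}v$ converge. Once it stops decaying, it is close to a nonzero vector, and $\partial_tv$ is controlled by comparison with a spatial derivative. When $\sigma<1$ the roles of space and time are exchanged: either $v$ decays, or it becomes monotone in time, and then $\partial_tv$ controls $\nabla v$.

\medskip

\noindent{\sc Non-classical solutions.} Conditions (iii) and (iv) cannot be weakened.

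\begin{Theorem}\label{th:sharp}
Let $N\ge1$.
\begin{enumerate}
\item[\rm(i)] If $1<\sigma<2$ and $\varphi$ is uniformly parabolic but not $C^1$, then \eqref{eq:main} has a bounded weak solution which is not classical.
\item[\rm(ii)] Let $\sigma=1$, and let $\omega$ be a concave modulus of continuity such that $\int_0^1\omega(r)\,dr/r=\infty$. If $\varphi'(s)=1+\min\{\omega(s_+),1\}$, a function with modulus of continuity $\omega$, then \eqref{eq:main} has a bounded weak solution which is not classical.
\end{enumerate}
In both cases $\varphi(u(\cdot,0))\in C_c^\infty(\R^N)$.
\end{Theorem}

Thus, among uniformly parabolic nonlinearities, the question is settled completely for $\sigma\le1/2$ and for $\sigma>1$, and in terms of moduli of continuity for $\sigma=1$. We do not know whether the hypothesis on $\varphi'$ in Theorem \ref{th:main}(ii) can be dropped; see Section \ref{sec:comments}.

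\medskip

\noindent{\sc Related work.} The theory of \cite{VPQR} has been extended in other directions, for instance to rough kernels \cite{PQR} and to bounded domains \cite{BFR}. Several of our tools have precedents. The iteration in Section \ref{sec:linear} is of Campanato type, as in \cite{DJZ}. The fact that quotients of solutions of adjoint equations behave better than the solutions themselves goes back, for second order operators, to Bauman \cite{Ba} and Escauriaza \cite{Es}. Case (i) of Theorem \ref{th:main} is the usual argument of incremental quotients \cite{CC,SS}, applied to the potential of $u$. In case (ii) we select the blow-up scale in the manner of Serra \cite{Se}, and we pass from a cone of monotonicity to Lipschitz bounds as Ros-Oton and Torres-Latorre \cite{RT} do for the supercritical obstacle problem.

\section{Basic properties of weak solutions}\label{sec:basic}

In this section we show that \eqref{eq:nondiv} and \eqref{eq:adj} can be used under the sole assumption \eqref{eq:up}. Since solutions are bounded, we assume from now on that \eqref{eq:up} holds in all of $\R$.

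\medskip

\noindent{\sc Notation.} We write $L=(-\Delta)^{\sigma/2}$, denote its kernel by $K(x)=c_{N,\sigma}|x|^{-N-\sigma}$, and put $\rho(x)=(1+|x|^2)^{-(N+\sigma)/2}$. Recall that $|L\rho|\le C\rho$, and that $|L\zeta|\le C_\zeta\rho$ for $\zeta\in C_c^\infty$. For $Y=(x_0,t_0)$ we set $Q_r(Y)=B_r(x_0)\times(t_0-r^\sigma,t_0)$, and we omit $Y$ when it is clear. All coefficients $a$, $\tilde a$, $b$ are measurable, with values in $[\Lambda^{-1},\Lambda]$.

\medskip

\noindent{\sc Known results.} Besides the theorem of \cite{VPQR} quoted above, we use the following.

\smallskip

(A) Each $u_0\in L^1\cap L^\infty$ is the initial value of a unique bounded weak solution, and $|u|\le\|u_0\|_\infty$; see \cite{VPQR}.

\smallskip

(B) There are $\alpha_0>0$ and $C$, depending on $N,\sigma,\Lambda$, such that every bounded classical solution of $\partial_tg+aLg=f$ in $Q_1$ satisfies
$$
\|g\|_{C^{\alpha_0}(Q_{1/2})}\le C\big(\|g\|_{L^\infty(\R^N\times(-1,0))}+\|f\|_{L^\infty(Q_1)}\big);
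$$
see \cite{CD} and \cite[Theorem 1.1]{SS}. We take $\alpha_0<\min\{\sigma,1/2\}$.

\smallskip

(C) For non-integer exponents $\mu>\sigma$ and $\mu-\sigma$, $L$ maps $C^\mu(\R^N)$ into $C^{\mu-\sigma}(\R^N)$. Conversely, let $f\in L^1(\rho\,dx)$ be locally bounded. If $Lf$ is locally bounded, then $f\in C^\mu_{\rm loc}$ for all $\mu<\sigma$. If $Lf$ is locally H\"older continuous, then $f\in C^\mu_{\rm loc}$ for some $\mu>\sigma$. See \cite[Section 2]{Si}.

\begin{Lemma}\label{lem:holder}
A bounded weak solution is uniformly H\"older continuous in each strip $\R^N\times[\tau,T]$. Moreover, let $V(x,t)=c_1v(x_0+rx,t_0+r^\sigma t)+c_2$ with $r^\sigma<t_0$, and let $\eta\in C_c^\infty(\R^N)$ equal $1$ in $B_2$. Then
\begin{equation}\label{eq:holder}
\|V\|_{C^{\alpha_0}(Q_{1/2})}\le C\big(\|\eta V\|_{L^\infty(\R^N\times(-1,0))}+\|L((1-\eta)V)\|_{L^\infty(Q_1)}\big).
\end{equation}
\end{Lemma}

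\begin{proof}
Let $\varphi_n\to\varphi$ be smooth functions which vanish at $0$ and satisfy \eqref{eq:up}, and let $u_n$ be the corresponding solutions with the same initial value. They are classical by \cite{VPQR}. Hence (B) gives both assertions for $v_n=\varphi_n(u_n)$, uniformly in $n$. Since $u_n-u=-L\int_0^t(v_n-v)$, we have $\int_0^T\!\int(u_n-u)(v_n-v)\le0$. Therefore $\|u_n-u\|_2\le\Lambda\|\varphi_n(u)-\varphi(u)\|_2\to0$, with norms taken in $\R^N\times(0,T)$. By the H\"older bound, $v_n\to v$ uniformly in strips, and we pass to the limit.
\end{proof}

We also need a duality estimate of the type used in \cite{PS}. Put $J=(1+L)^{-1}$. If $y,F\in L^2(\R^N\times(t_1,t_2))$, $y=0$ for $t$ near $t_1$, and $\partial_ty+L(ay)=F$, then
\begin{equation}\label{eq:dual}
\iint ay^2\le\iint(F+ay)\,Jy.
\end{equation}
Indeed, $\partial_tJy=JF-ay+J(ay)$, and $\iint y\,\partial_tJy=\frac12\|J^{1/2}y(t_2)\|_2^2\ge0$.

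\begin{Lemma}\label{lem:H1}
A bounded weak solution belongs to $H^1(\R^N\times(\tau,T))$ for $0<\tau<T$. The first derivatives of $v$ solve \eqref{eq:adj}, and those of $u$ solve $\partial_ty+L(ay)=0$.
\end{Lemma}

\begin{proof}
An increment $y$ of $u$, in space or in time, solves $\partial_ty+L(\tilde ay)=0$, where $\tilde a$ is a difference quotient of $\varphi$. Applying \eqref{eq:dual} to $\chi(t)y$, with $\chi\in C_c^\infty(0,\infty)$, we get
$$
\|\chi y\|_2\le C\|J^{1/2}y\|_{L^2(\R^N\times\operatorname{supp}\chi)}.
$$
For a time increment of step $h$ the right-hand side is $O(|h|)$, because $J^{1/2}\partial_tu=-J^{1/2}Lv\in L^2_{\rm loc}((0,\infty);L^2)$. For a space increment it is $O(|h|^{\min\{1,\mu+\sigma/2\}})$ if $u\in L^2_{\rm loc}((0,\infty);H^\mu)$. Starting from $\mu=0$ we reach $\mu=1$ in finitely many steps. The equations follow by differentiating \eqref{eq:main} and using the chain rule.
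\end{proof}

\section{The linear problem}\label{sec:linear}

We now study \eqref{eq:adj}. Solutions may be vector valued.

\subsection{Decay of the oscillation}

Fix exponents
\begin{equation}\label{eq:exponents}
(\sigma-1)_+<\beta<\alpha<\sigma/2,
\end{equation}
and a function $0\le\phi\in C_c^\infty(Q_1)$ with integral $1$. Given a point $Y=(x_0,t_0)$, let
\begin{gather*}
\bar z(r)=\iint z(x_0+rx,t_0+r^\sigma t)\phi(x,t)\,dxdt,\qquad
m(z;r)^2=\frac1{|Q_r|}\iint_{Q_r(Y)}|z|^2,\\
M(z;r)=\sup_{R\ge r}(r/R)^\alpha m(z;R),\qquad D(z;r)=M(z-\bar z(r);r).
\end{gather*}
Both $M$ and $D$ are seminorms, $M\le D+|\bar z|\le CM$, and $D(z;r)\le CM(z-c;r)$ for every constant $c$. The quantity $M$ controls the tails: for $Y=0$, a dyadic decomposition gives
\begin{equation}\label{eq:tail}
\Big\|\int|z|\rho\,dx\Big\|_{L^2(-1,0)}\le C\sum_{j\ge0}2^{-j\sigma/2}m(z;2^j)\le CM(z;1).
\end{equation}

\begin{Lemma}\label{lem:decay}
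Let $z$ solve \eqref{eq:adj} in $Q_r$, with $M(z;r)<\infty$. Assume that $|b-b_0|\le\varepsilon$ in $Q_r$ for a constant $b_0\in[\Lambda^{-1},\Lambda]$. Then, for $0<\theta\le1/2$,
$$
D(z;\theta r)\le C\theta^\alpha D(z;r)+C_\theta\,\varepsilon\,m(z;r),
$$
with $C$ independent of $\theta$. If $\sigma>1$ and $z=\nabla v$, the last factor $m(z;r)$ may be replaced by $r^{\sigma-1}m(\partial_tv;r)$.
\end{Lemma}

\begin{proof}
By scaling take $r=1$, $Y=0$. With $F=(b_0-b)z\chi_{Q_1}$ we have $b_0\partial_tz+Lz=\partial_tF$ in $Q_1$. The multiplier $i\lambda/(ib_0\lambda+|\xi|^\sigma)$ is bounded, so this equation has a solution $z_1$ with
$$
\|z_1\|_{L^2(\R^N\times(-1,0))}\le C\|F\|_2.
$$
For the last assertion take instead $F=(b_0-b)\partial_tv\,\chi_{Q_1}$, so that $b_0\partial_tz+Lz=\nabla F$ in $Q_1$, and define $z_1$ by Duhamel's formula from $t=-1$. The same bound holds, since $|\xi|e^{-t|\xi|^\sigma/b_0}\le Ct^{-1/\sigma}$, which is integrable for $\sigma>1$.

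In both cases $g=z-\bar z(1)-z_1$ solves $b_0\partial_tg+Lg=0$ in $Q_1$. By \eqref{eq:tail},
$$
\mathcal N:=\|g\|_{L^2(Q_1)}+\Big\|\int|g|\rho\,dx\Big\|_{L^2(-1,0)}\le C\big(D(z;1)+\|F\|_2\big).
$$
Let $\eta,\tilde\eta\in C_c^\infty(B_1\times(-1,0])$, with $\tilde\eta=1$ near the support of $\eta$. Then
$$
(b_0\partial_t+L)(\eta g)=b_0g\,\partial_t\eta+[L,\eta](\tilde\eta g)-\eta L((1-\tilde\eta)g).
$$
The last term has norm at most $C_k\mathcal N$ in $L^2_tH^k_x$ for every $k$, and the commutator maps $H^\mu$ into $H^{\mu-\sigma/2}$. By Plancherel's theorem, $\eta g$ has $\sigma/2$ more space derivatives in $L^2$ than $\tilde\eta g$. Iterating, $g$ and $\partial_tg=-Lg/b_0$ are bounded by $C\mathcal N$ in $L^2_tC^1_x(Q_{1/2})$. Thus
$$
|g(x,t)-g(0,0)|\le C\mathcal N(|x|+|t|^{1/2})\quad\text{in }Q_{1/2}.
$$
Put $c=\bar z(1)+g(0,0)$. We obtain $m(z-c;R)\le CR^\alpha\mathcal N+C_\theta\|F\|_2$ for $\theta\le R\le1/2$. For $R\ge1/2$ we have directly $m(z-c;R)\le CR^\alpha(D(z;1)+\mathcal N)$. These two bounds give the result.
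\end{proof}

\subsection{Continuous coefficients}\label{sec:cont}

In this subsection $\varphi\in C^1$, so $b=1/\varphi'(u)$ is uniformly continuous in strips. Fix $\tau>0$ and $T>3\tau$. We consider solutions $z\in L^2(\R^N\times(\tau,T))$ of \eqref{eq:adj}, extended by zero for $t<\tau$, and centres $Y\in\R^N\times[2\tau,T]$. No constant will depend on $Y$.

Fix $\theta$ so that $C\theta^\alpha\le\theta^\beta/4$ in Lemma \ref{lem:decay}. Let $r_k=\theta^kr_0$, where $r_0^\sigma\le\tau$, and write $\bar z_k$, $D_k$, $M_k$ for the above quantities at radius $r_k$. Note that $M_{k+1}\le CM_k$, and that $M_0$ is bounded uniformly in $Y$. The numbers
$$
\varepsilon_k=\sup_Y\sup_{Q_{r_k}(Y)}|b-b(Y)|
$$
decrease to zero. If $r_0$ is small, Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:rec}
D_{k+1}\le\tfrac12\theta^\beta D_k+C_0\varepsilon_k|\bar z_k|,\qquad|\bar z_{k+1}-\bar z_k|\le C_0D_k,
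\end{equation}
with $C_0$ independent of $r_0$. Given $\kappa\in(0,\beta)$, we choose first $H$ large and then $r_0$ small, so that
$$
C_0/H\le\min\{\theta^\beta/8,\,1-\theta^\kappa\},\qquad C_0H\varepsilon_0\le\theta^\beta/4.
$$
We say that the index $k$ is \emph{dominant} for $z$ at $Y$ if $|\bar z_k|>HD_k$.

\begin{Lemma}\label{lem:dich}
If $k$ is not dominant, then $D_{k+1}\le\theta^\beta D_k$. If $k$ is dominant, then so is $k+1$, and $\theta^\kappa\le|\bar z_{k+1}|/|\bar z_k|\le\theta^{-\kappa}$. In any case,
\begin{equation}\label{eq:growth}
M(z;r')\le C(r/r')^\kappa M(z;r),\qquad0<r'\le r\le r_0.
\end{equation}
\end{Lemma}

\begin{proof}
The first assertion is immediate from \eqref{eq:rec}. If $k$ is dominant, then $|\bar z_{k+1}-\bar z_k|\le(C_0/H)|\bar z_k|$ and $HD_{k+1}\le\frac34|\bar z_k|<|\bar z_{k+1}|$, which gives the second. Finally, $M_k$ is comparable to $D_k$ at non-dominant indices and to $|\bar z_k|$ at dominant ones. This yields \eqref{eq:growth}.
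\end{proof}

A solution with a dominant index can be used to normalize all the others.

\begin{Lemma}\label{lem:quot}
Let $z$ and $p$ be scalar solutions, let $n$ be dominant for $p$, and put $q_k=\bar z_k/\bar p_k$. Then, for $l\ge k\ge n$,
$$
|q_l-q_k|\,|\bar p_n|\le C\theta^{(\beta-\kappa)(k-n)}\big(D_n(z)+|q_n|D_n(p)\big).
$$
\end{Lemma}

\begin{proof}
The solution $\zeta^k=z-q_kp$ has mean zero at radius $r_k$. Hence \eqref{eq:rec} gives
$$
D_{k+1}(\zeta^k)\le\tfrac12\theta^\beta D_k(\zeta^k),\qquad|q_{k+1}-q_k|\,|\bar p_{k+1}|\le C_0D_k(\zeta^k).
$$
Since $k+1$ is dominant for $p$,
$$
D_{k+1}(\zeta^{k+1})\le D_{k+1}(\zeta^k)+|q_{k+1}-q_k|D_{k+1}(p)\le\Big(\frac{\theta^\beta}2+\frac{C_0}H\Big)D_k(\zeta^k).
$$
Thus $D_k(\zeta^k)\le\theta^{\beta(k-n)}D_n(\zeta^n)$, while $|\bar p_k|\ge\theta^{\kappa(k-n)}|\bar p_n|$. It remains to sum a geometric series.
\end{proof}

The next lemma turns averages of $\nabla v$ into bounds valid at every time. From now on $S=\R^N\times[3\tau,T]$.

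\begin{Lemma}\label{lem:slice}
If $Y=(x_0,t_0)\in S$, $r\le r_0$ and $t_0-r^\sigma\le t\le t_0$, then
$$
\osc_{B_{2r}(x_0)}v(\cdot,t)\le CrM(\nabla v;r).
$$
\end{Lemma}

\begin{proof}
Let $x\in B_{2r}(x_0)$, and denote by $M'$ the quantity $M$ with centre $(x,t)$. Then $M'(\nabla v;r)\le CM(\nabla v;r)$. For $\zeta\in C_c^\infty(B_1)$ and $h\le r$ put $\zeta_h=h^{-N}\zeta(\cdot/h)$. We have $\partial_t(\nabla u*\zeta_h)=-\nabla v*L\zeta_h$ and $|\nabla u|\le\Lambda|\nabla v|$. The Sobolev inequality on $(t-h^\sigma,t)$, together with \eqref{eq:tail} and \eqref{eq:growth}, gives
$$
|\nabla u*\zeta_h(x,t)|\le C_\zeta M'(\nabla v;h)\le C_\zeta(r/h)^\kappa M(\nabla v;r).
$$
If $u^h$ is a spatial mollification of $u$ at scale $h$, both $\nabla u^h$ and $\partial_hu^h$ are sums of convolutions of this type. Hence $r|\nabla u^r|$ and $|u-u^r|\le\int_0^r|\partial_hu^h|\,dh$ are at most $CrM(\nabla v;r)$ in $B_{2r}(x_0)$ at time $t$. The result follows from \eqref{eq:up}.
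\end{proof}

\section{Classical solutions for $\sigma\ge1$}\label{sec:large}

Let $\mu_k(Y)$ be the mean $\bar z_k$ of $z=\partial_tv$. The functions $\mu_k$ are mollifications of $\partial_tv$, and each one is bounded and uniformly continuous in $S$. Since $\partial_tu=b\,\partial_tv$, it is enough to show that $\mu_k$ converges uniformly in $S$.

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(iii)}]
Since $u$ is H\"older continuous and $\varphi'$ is Dini continuous, $\sum\varepsilon_k<\infty$. Summing \eqref{eq:rec} we get $|\mu_{n+1}|\le C+C\sum_{k\le n}\varepsilon_k|\mu_k|$, so $\mu_k$ is bounded by Gronwall's inequality. Then \eqref{eq:rec} shows that $\sum D_k$ converges uniformly, and so does $\mu_k$.
\end{proof}

Without Dini's condition the series $\sum\varepsilon_k$ may diverge, and we have to use that $\partial_tv$ and $\nabla v$ are derivatives of the same function.

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(iv)}]
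Take $\kappa<\sigma-1$, and put $\nu=\beta+1-\sigma>0$. For $Y\in S$ let
$$
E_k=M_k(\partial_tv),\qquad g_k=r_k^{1-\sigma}M_k(\nabla v),\qquad d_k=r_k^{1-\sigma}D_k(\nabla v).
$$
The last assertion of Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:rec2}
d_{k+1}\le\theta^\nu d_k+C\varepsilon_kE_k.
\end{equation}

\smallskip
\noindent{\sc Step 1. The size of the gradient.} Let $k_*\le\infty$ be the first dominant index for $\nabla v$. By Lemma \ref{lem:dich},
\begin{equation}\label{eq:gsmall}
g_k\le C\theta^{\nu k}\quad\text{for }k\le k_*.
\end{equation}
For $k\ge k_*$, $g_k$ is comparable to $r_k^{1-\sigma}|\overline{\nabla v}_k|$, which is multiplied at each step by at least $\theta^{\kappa+1-\sigma}>1$. Therefore
\begin{equation}\label{eq:gsum}
\sum_{k=j}^ng_k\le C(\theta^{\nu j}+g_n)\quad\text{for all }j\le n.
\end{equation}

\smallskip
\noindent{\sc Step 2. An estimate for small gradients.} Put
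$$
L_jv(x,t)=\int_{|x'|>r_j}\big(v(x,t)-v(x+x',t)\big)K(x')\,dx'.
$$
For fixed $j$ this function is bounded and uniformly continuous in strips. We claim that
\begin{equation}\label{eq:small}
\big|b(Y)\mu_n+\overline{(L_jv)}_n\big|\le C(\theta^{\nu j}+g_n+\varepsilon_nE_n),\qquad n\ge j.
\end{equation}
The mean of $\partial_tu=-Lv$ at radius $r_n$ differs from $b(Y)\mu_n$ by at most $C\varepsilon_nE_n$. In $Lv-L_jv$, the part of the integral with $r_{k+1}<|x'|\le r_k$, $j\le k<n$, is at most $Cg_k$ in $Q_{r_n}$, by Lemma \ref{lem:slice}. In the part with $|x'|\le r_n$ we move the operator to the rescaled weight $\phi$. This costs a factor $Cr_n^{-\sigma}$, and produces a function supported in $B_{2r_n}(x_0)$ with zero integral in $x$. By Lemma \ref{lem:slice} again, the mean of this part is at most $Cg_n$. Now \eqref{eq:small} follows from \eqref{eq:gsum}.

\smallskip
\noindent{\sc Step 3. An estimate for large gradients.} We claim that, for $k\ge n\ge k_*$,
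\begin{equation}\label{eq:big}
|\mu_k-\mu_n|\le C\big(D_n(\partial_tv)+E_ns_n\big),\qquad s_n=\frac{d_n+\varepsilon_nE_n}{g_n}.
\end{equation}
Let $p$ be the derivative of $v$ in the direction of $\overline{\nabla v}_n$. Then $n$ is dominant for $p$, and $\bar p_n$ is comparable to $r_n^{\sigma-1}g_n$. By \eqref{eq:rec2} and \eqref{eq:growth},
$$
D_{i+1}(\nabla v)\le\theta^\beta D_i(\nabla v)+C\varepsilon_nE_nr_n^{\sigma-1}\theta^{(\sigma-1-\kappa)(i-n)},\qquad i\ge n.
$$
Summing, and using the second inequality in \eqref{eq:rec}, we get $|\bar p_k-\bar p_n|\le Cs_n\bar p_n$. On the other hand, Lemma \ref{lem:quot} shows that $q_k=\mu_k/\bar p_k$ satisfies
$$
|q_k-q_n|\,\bar p_n\le C\big(D_n(\partial_tv)+E_nd_n/g_n\big).
$$
In particular $|q_k|\bar p_n\le CE_n$. The claim follows from the identity
$$
\mu_k-\mu_n=(q_k-q_n)\bar p_n+q_k(\bar p_k-\bar p_n).
$$

\smallskip
\noindent{\sc Step 4. Boundedness.} Let $n\le\infty$ be the first index with $n\ge k_*$ and $g_n\ge1$. By \eqref{eq:gsmall} and $g_{k+1}\le Cg_k$, we have $g_k\le C$ for $k\le n$. For these $k$, \eqref{eq:small} with $j=0$ gives
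$$
|\mu_k|\le C+C\varepsilon_k\big(D_k(\partial_tv)+|\mu_k|\big).
$$
Since $\varepsilon_k\to0$, this inequality and \eqref{eq:rec} give $|\mu_k|\le C+D_k(\partial_tv)$ and $D_{k+1}(\partial_tv)\le\frac34D_k(\partial_tv)+C$ for $k_1\le k\le n$, with $k_1$ independent of $Y$. Hence $E_k\le C$ for $k\le n$. For $k>n$ we have $|\mu_k|\le C$ by \eqref{eq:big}. Thus $\mu_k$ is bounded for all $k$ and $Y$. Going back to \eqref{eq:rec} and \eqref{eq:rec2}, we conclude that
\begin{equation}\label{eq:vmo}
E_k\le C,\qquad D_k(\partial_tv)+d_k\to0\quad\text{uniformly in }S.
\end{equation}

\smallskip
\noindent{\sc Step 5. Uniform convergence.} Let $0<\delta<1$. Choose $j$ so that $\theta^{\nu j}\le\delta$ and the right-hand side of \eqref{eq:gsmall} is smaller than $\delta$ for $k\ge j$. Then choose $j'\ge j$ so that, for all $Y\in S$ and $k\ge j'$,
$$
D_k(\partial_tv)+d_k+\varepsilon_k\le\delta^2,\qquad\osc_{Q_{r_k}(Y)}L_jv\le\delta.
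$$
Let now $n\le\infty$ be the first index with $n\ge j'$ and $g_n\ge\delta$. If $n>j'$, then $g_k\le C\delta$ for $j'\le k\le n$, and \eqref{eq:small} gives $|b(Y)\mu_k+L_jv(Y)|\le C\delta$ for these $k$. If $n$ is finite, then $n\ge k_*$ by the choice of $j$, and \eqref{eq:big} gives $|\mu_k-\mu_n|\le C\delta$ for $k\ge n$. In all cases
$$
|\mu_k-\mu_{j'}|\le C\delta\quad\text{in }S,\text{ for every }k\ge j',
$$
with $C$ independent of $\delta$.
\end{proof}

\section{Classical solutions for $\sigma<1$}\label{sec:small}

In this section $\sigma<1$, and $\varphi'$ may be discontinuous. It is enough to prove that, for some $\mu\in(\sigma,1)$,
\begin{equation}\label{eq:goal}
v(\cdot,t)\text{ is bounded in }C^\mu(\R^N),\text{ uniformly for }3\tau\le t\le T.
\end{equation}
Indeed, $\partial_tu=-Lv$ is then bounded, so $v\in C^\mu(S)$. Splitting the integral that defines $Lv$ at the distance between two given points of $S$, we get $Lv\in C^{\mu-\sigma}(S)$.

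\subsection{The potential}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(i)}]
Since $\sigma<N$ and $u(\cdot,t)$ is bounded in $L^1\cap L^\infty$ for $t\le T$, the Riesz potential $w=-L^{-1}u$ is bounded. It satisfies $\partial_tw=v$ and $Lw=-u$. Both right-hand sides are H\"older continuous, so $g=w(x+h,t)-w(x,t)$ is a classical solution of $\partial_tg+\tilde aLg=0$, where $\tilde a$ is a difference quotient of $\varphi$.

If $w(\cdot,t)$ is bounded in $C^{0,\lambda}$, $0\le\lambda\le1$, then (B) bounds $g/|h|^\lambda$ in $C^{\alpha_0}$ at slightly later times. As in \cite[Section 5.3]{CC}, finitely many repetitions of this argument bound $w(\cdot,t)$ in $C^{1+\alpha_0}(\R^N)$. By (C) we obtain \eqref{eq:goal} with $\mu=1+\alpha_0-\sigma$, which is larger than $\sigma$ when $\sigma\le1/2$.
\end{proof}

\subsection{Positivity for measurable coefficients}

The first lemma contains the two halves of a Harnack inequality; compare \cite{CD2}. We include the proof of the form we need. The function $g$ is assumed to be continuous, $C^1$ in $t$, locally $C^\mu$ in $x$ for some $\mu>\sigma$, and continuous in $t$ with values in $L^1(\rho\,dx)$.

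\begin{Lemma}\label{lem:harnack}
Let $0<t_1\le2$ and $I(t)=\int_0^t\!\int g_+\rho\,dxds$.
\begin{enumerate}
\item[\rm(a)] If $\partial_tg+aLg\le0$ in $B_1\times(0,t_1]$, then $g\le Cd^{-N-\sigma}I(t)$ there, where $d=\min\{1-|x|,t^{1/\sigma}\}$. If $g(\cdot,0)\le0$ in $B_1$, one may take $d=1-|x|$.
\item[\rm(b)] If $g\ge0$ and $\partial_tg+aLg\ge0$ in $\R^N\times(0,t_1]$, then $g\ge c\rho(x)I(t)$ there.
\end{enumerate}
The constants depend only on $N,\sigma,\Lambda$.
\end{Lemma}

\begin{proof}
(a) Put $W=d^{-N-\sigma}$ and $\lambda(t)=\epsilon+AI(t)$, $\epsilon>0$. Suppose that $g$ touches $\lambda W$ from below for the first time at some point, necessarily away from the parabolic boundary. There $\partial_tg\ge\lambda'W-Cd^{-\sigma}\lambda W$. We split the integral defining $Lg$ at radius $\delta d$, $\delta\le1/2$. Using $g\le\lambda W$ inside that radius, and $K(x-x')\le C(\delta d)^{-N-\sigma}\rho(x')$ outside, we get
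$$
-Lg\le(C\delta-c)(\delta d)^{-\sigma}\lambda W+C\delta^{-N-\sigma}WI'.
$$
This contradicts $\partial_tg\le-aLg$ if $\delta$ is small and then $A$ is large. Let $\epsilon\to0$.

(b) Let $\lambda'=c_1I'-C_1\lambda$, $\lambda(0)=0$. Suppose that $G=g-\lambda\rho+\epsilon(1+t)$, which is positive at $t=0$ and for large $|x|$, vanishes for the first time at some point. There $\partial_tg<\lambda'\rho$. Since $K(x-x')\ge c\rho(x)\rho(x')$,
$$
-Lg=-\lambda L\rho+\int G(x',t)K(x-x')\,dx'\ge(cI'-C\lambda)\rho.
$$
This is a contradiction for suitable $c_1,C_1$. Hence $g\ge\lambda\rho\ge c_1e^{-2C_1}I\rho$.
\end{proof}

By duality, a sign in the weak limit forces an exact sign along a sequence of solutions.

\begin{Lemma}\label{lem:sign}
There is $\delta_0=\delta_0(N,\sigma,\Lambda)>0$ with the following property. Let $y_k\in L^2(\R^N\times(-1,0))$ solve $\partial_ty_k+L(a_ky_k)=0$. Assume that $M(y_k;1)\le C$ at the origin, that $y_k\rightharpoonup y$ in $L^2_{\rm loc}$, and that
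\begin{equation}\label{eq:sign}
\int_{-1}^{-1/2}\!\!\int y_-\rho<\delta_0\int_{-1}^{-1/2}\!\!\int y_+\rho.
\end{equation}
Then $y_k\ge0$ in $B_1\times(-1/4,0)$ for all large $k$.
\end{Lemma}

\begin{proof}
Take $t_1\in(-1/4,0)$, a nonzero function $0\le\psi_1\in C_c^\infty(B_1)$, and a mollification $\tilde a$ of $a_k$. Let $\psi\ge0$ be the smooth solution of $\partial_t\psi=\tilde aL\psi$ for $-1<t<t_1$ with $\psi(t_1)=\psi_1$. In the variable $s=t_1-t$ we may apply Lemma \ref{lem:harnack} to $\psi$. Let $I(s)$ be the corresponding integral.

By (b), $\psi\ge cI\rho$. By (a), $\psi\le CI$ if $2\le|x|\le3$, and also if $|x|\le2$ and $s\ge1/8$. For $|x|>3$ the function $\psi\chi_{\{|x|>2\}}$ is a subsolution with right-hand side $CI'\rho$, so by the maximum principle it lies below $Ae^{As}I\rho$ for a large constant $A$. Thus $cI\rho\le\psi\le CI\rho$ for $s\ge1/8$, and in particular $I'\le CI$ there. Normalizing $I(1/8)=1$, we obtain
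$$
c\rho\le\psi\le C\rho\quad\text{in }\Sigma=\R^N\times(-1,-1/2).
$$
By (B), these functions $\psi$ are also equicontinuous in $\Sigma$, uniformly in $k$, $t_1$, $\psi_1$ and $\tilde a$. The tails of $y_k\rho$ are uniformly small, by the series in \eqref{eq:tail}. Hence $\iint_\Sigma(y_k-y)\psi\to0$ uniformly in $\psi$. If $\delta_0=c/C$, \eqref{eq:sign} gives an index $k_0$, independent of $t_1$, $\psi_1$ and $\tilde a$, such that $\iint_\Sigma y_k\psi\ge0$ for $k\ge k_0$. This conclusion does not depend on the normalization.

Now fix $k\ge k_0$ and $\psi_1$. We have
$$
\int y_k(t_1)\psi_1=\int y_k(t)\psi(t)+\int_t^{t_1}\!\!\int(\tilde a-a_k)y_kL\psi.
$$
Multiplying the equation for $\psi$ by $L\psi$ gives $\|L\psi\|_2\le C\|L^{1/2}\psi_1\|_2$. So the last term tends to zero as $\tilde a\to a_k$ almost everywhere. Averaging over $t\in(-1,-1/2)$, we get $\int y_k(t_1)\psi_1\ge0$.
\end{proof}

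\subsection{Nonlinearities with corners}

We now assume (ii) of Theorem \ref{th:main}. For $Y=(x_0,t_0)\in S$ and $r>0$ let
$$
\mathcal E(r)=r^{-\sigma}\osc_{Q_r(Y)\cap\{t>\tau\}}v+m(\partial_tv;r)+r^{1-\sigma}m(\nabla v;r),
$$
where the derivatives are extended by zero for $t<\tau$. This function is continuous. By Lemma \ref{lem:H1} and $\sigma>1/2$, it is bounded for $r$ away from zero, uniformly in $Y$.

We consider radii $r$ such that
\begin{equation}\label{eq:scale}
\mathcal E(r)>0,\qquad\mathcal E(R)\le(R/r)^\nu\mathcal E(r)\quad\text{for all }R\ge r,
\end{equation}
where now $0<\nu\le\min\{\alpha,1-\sigma\}$. For such a radius put $\Theta=r^\sigma\mathcal E(r)$ and
$$
V(x,t)=\Theta^{-1}\big(v(x_0+rx,t_0+r^\sigma t)-v(Y)\big),
$$
and define $U$ from $u$ in the same way. Then $\partial_tU+LV=0$, and
\begin{equation}\label{eq:norm}
R^{-\sigma}\osc_{Q_R}V+m(\partial_tV;R)+R^{1-\sigma}m(\nabla V;R)\le R^\nu,\qquad R\ge1,
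\end{equation}
with equality at $R=1$ and the same convention for early times.

Let $R\ge1$, $(Rr)^\sigma\le\tau$, let $\eta\in C_c^\infty(B_{3R})$ equal $1$ in $B_{2R}$, and put $f=L((1-\eta)V)$. Then
\begin{equation}\label{eq:compact}
\|f\|_{L^\infty(Q_R)}+\|V\|_{C^{\alpha_0}(Q_{R/2})}\le C_R.
\end{equation}
Indeed, in $Q_R$ the function $\nabla f$ is bounded by the growth condition on $V$, and $\partial_tf$ is bounded in $L^2_tL^\infty_x$ by \eqref{eq:tail}. A weighted mean of $f=-\partial_tU-L(\eta V)$ is bounded as well. This bounds $f$, and \eqref{eq:holder} does the rest.

\begin{Proposition}\label{prop:cone}
There are $\nu,r_1,\Gamma>0$, independent of $Y\in S$, such that if \eqref{eq:scale} holds with $r\le r_1$, then either $|\nabla V|\le\Gamma\partial_tV$ a.e.\ in $Q_1$, or $|\nabla V|\le-\Gamma\partial_tV$ a.e.\ in $Q_1$.
\end{Proposition}

\begin{proof}
Otherwise there are points $Y_k$ and rescaled functions $U_k,V_k$ for which the conclusion fails with $\Gamma=k$, while the exponents $\nu$ and the radii $r$ tend to zero. By \eqref{eq:norm} and \eqref{eq:compact}, along a subsequence $U_k\to U$ and $V_k\to V$, locally uniformly in $\R^N\times(-\infty,0]$ and weakly in $H^1_{\rm loc}$. The limits are locally H\"older continuous, vanish at the origin, and satisfy \eqref{eq:norm} with $\nu=0$. By \eqref{eq:tail}, they solve $\partial_t(\partial U)+L(\partial V)=0$ for each first order derivative $\partial$.

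\smallskip
\noindent{\sc Step 1. The limit is not zero.} Suppose that $V\equiv0$, so that also $U\equiv0$. Let $\eta\in C_c^\infty(B_2\times(-2,0])$ equal $1$ in $Q_1$, and put $\tilde y_k=\eta\,\partial U_k$. Then
$$
\partial_t\tilde y_k+L(a_k\tilde y_k)=F_k:=\partial_t\eta\,\partial U_k+[L,\eta]\partial V_k.
$$
The kernel of the commutator is bounded by $C\min\{|x-x'|,1\}K(x-x')$, which is integrable because $\sigma<1$. Together with \eqref{eq:tail}, this bounds $F_k$ in $L^2(\R^N\times(-2,0))$. The functions $J\tilde y_k$ are therefore bounded in $L^2_tH^\sigma_x\cap H^1_tL^2_x$. They are uniformly small in $L^2$ for large $|x|$, and tend weakly to zero, so they tend to zero in $L^2$. By \eqref{eq:dual}, $\tilde y_k\to0$ in $L^2$. This contradicts the equality in \eqref{eq:norm} at $R=1$.

\smallskip
\noindent{\sc Step 2. The limit nonlinearity.} Since $v$ is uniformly continuous and $V\not\equiv0$, we have $\Theta_k\to0$. We may assume that $u(Y_k)\to s_0$. Now $V_k=\Phi_k(U_k)$, with $\Phi_k'(s)=\varphi'(u(Y_k)+\Theta_ks)$. On compact sets, $\Phi_k'$ differs by $o(1)$ from a step function with one jump and values $\varphi'(s_0\pm)$. Hence $V=\Phi(U)$, where $\Phi$ is piecewise linear with at most one corner. Changing the signs of all the functions if necessary, we may assume that $\Phi$ is convex.

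\smallskip
\noindent{\sc Step 3. A lower bound.} Put $z=\partial_tV$ and $y=\partial_tU$. For $0<h<1$ let $Z$ be the convolution in time of $z$ with $h^{-2}(h-|t|)_+$, defined for $t\le-h$. If $\delta_h^2$ denotes the centred second difference in time, then
$$
\partial_tZ=h^{-2}\delta_h^2V,\qquad LZ=-h^{-2}\delta_h^2U.
$$
By (C), $Z$ has the regularity required in Lemma \ref{lem:harnack}. Convexity gives $\delta_h^2V\ge a\,\delta_h^2U$, where $a$ is the right derivative of $\Phi$ at $U$. Thus $\partial_tZ+aLZ\ge0$. We apply Lemma \ref{lem:harnack}(a) to $-Z$ in $Q_R((0,-h))$ and let $R\to\infty$. Since $M(z;R)\le1$ for $R\ge1$, we get $Z\ge-C$, with $C$ independent of $h$. Hence $z_*=\operatorname{ess\,inf}z$ is finite.

\smallskip
\noindent{\sc Step 4. A sign at some scale.} We show that, for some $R$ with $R^\sigma\ge4$, one of the functions $\pm y(Rx,R^\sigma t)$ satisfies \eqref{eq:sign}.

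Suppose that $z_*<0$. Given $\delta>0$, there are $h$ and a point at which $Z-z_*<\delta$. Apply Lemma \ref{lem:harnack}(b) at scale $R$ to $Z-z_*\ge0$, from time $-2R^\sigma$ up to that point. Since $Z-z_*$ is an average of $z-z_*\ge0$, we obtain for large $R$
$$
\int_{-1}^{-1/2}\!\!\int\big(z(Rx,R^\sigma t)-z_*\big)\rho\,dxdt\le C\delta.
$$
So the corresponding integral of $z_+$ is at most $C\delta$, and that of $z_-$ is at least $c|z_*|-C\delta$. As $y=z/a$, the function $-y$ has the required property if $\delta$ is small.

Suppose that $z_*\ge0$. Then $y\ge0$ has the required property unless it vanishes for $t<-2$. In that case $y\equiv0$, because $\frac d{dt}\int y\rho=-\int zL\rho\le C\int y\rho$. Then $\nabla V$ is independent of $t$ and $L\nabla V=0$. Lemma \ref{lem:decay} with $b\equiv1$ gives $D(\nabla V;1)\le CM(\nabla V;R)\le CR^{\sigma-1}$ for all $R\ge2$. So $\nabla V$ is constant, and it is zero by \eqref{eq:norm}. This contradicts Step 1.

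\smallskip
\noindent{\sc Step 5. Conclusion.} Inequality \eqref{eq:sign} is strict. With the sign and the scale found in Step 4, it therefore also holds for $\pm\partial_tU+\epsilon\,\partial_iU$ and $\pm\partial_tU-\epsilon\,\partial_iU$, $i=1,\dots,N$, for some $\epsilon>0$. Lemma \ref{lem:sign} gives $\epsilon|\partial_iU_k|\le\pm\partial_tU_k$ in $Q_1$ for large $k$. Multiplying by $a_k$, we contradict the choice of $V_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(ii)}]
Take $\nu,r_1,\Gamma$ from Proposition \ref{prop:cone}, with $(2r_1)^\sigma\le\tau$. Choose $A$ such that $\mathcal E(R)<AR^\nu$ for all $R\ge r_1$ and $Y\in S$. We prove that
\begin{equation}\label{eq:final}
|v(x,t_0)-v(x_0,t_0)|\le CA|x-x_0|^{\sigma+\nu},\qquad x\in\R^N,
\end{equation}
which implies \eqref{eq:goal}. This is clear if $\mathcal E(R)<AR^\nu$ for all $R>0$. Otherwise let $r<r_1$ be the largest radius with $\mathcal E(r)=Ar^\nu$. Then \eqref{eq:scale} holds, and the proposition applies. We claim that $V$ is Lipschitz continuous in a cylinder $Q_c$, with $c$ and the Lipschitz constant independent of $Y$.

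By \eqref{eq:compact}, $V$ is bounded in $C^{\alpha_0}(Q_1)$. We improve the exponent by alternating two steps, each of which shrinks the cylinder by a fixed factor. First, $V$ is monotone along all the directions $(e,\Gamma)$, $|e|\le1$, so that
$$
|V(x,t)-V(x',t)|\le\max_{\hat x\in\{x,x'\}}|V(\hat x,t)-V(\hat x,t-\Gamma|x-x'|)|.
$$
Hence a H\"older exponent $\mu\le1$ in time gives the same exponent in space. Second, let $V$ have exponent $\mu\ne\sigma$ in space. By the equation and the bound on $f$ in \eqref{eq:compact}, the spatial mollification $U^h$ satisfies
$$
|U-U^h|\le Ch^\mu,\qquad|\partial_tU^h|\le C(1+h^{\mu-\sigma}).
$$
Taking $h$ proportional to $|t-t'|^{1/\sigma}$, we see that $U$ and $V$ have exponent $\min\{1,\mu/\sigma\}$ in time. We avoid the value $\mu=\sigma$ by lowering $\alpha_0$ slightly. Since $\sigma<1$, the claim follows after finitely many steps.

The claim and \eqref{eq:norm} give $|V(x,0)|\le C|x|^{\sigma+\nu}$ for all $x$. As $\Theta=Ar^{\sigma+\nu}$, this is \eqref{eq:final}.
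\end{proof}

\section{Non-classical solutions}\label{sec:sharp}

Both obstructions in Theorem \ref{th:sharp} appear where a level set of $u$ moves with finite, nonzero speed. We first produce such a point on any prescribed level.

\begin{Lemma}\label{lem:point}
For every $s_0\in\R$ there is a bounded weak solution $u$, with $v(\cdot,0)\in C_c^\infty$, which has the following property. If $u$ is classical, there is $Y_0\in Q$ with $u(Y_0)=s_0$ and $\partial_tu(Y_0)>0$. If moreover $\nabla v$ is continuous near $Y_0$, then there are points $Y_1$ arbitrarily close to $Y_0$ such that
\begin{equation}\label{eq:point}
u(Y_1)=s_0,\qquad\partial_tu(Y_1)>0,\qquad\nabla v(Y_1)\ne0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\ell=\varphi(s_0)$. Choose $f\in C_c^\infty$ equal to $\ell+|x|^2$ in $B_1$, and so large on a ball outside $B_1$ that
$$
\int_{|x'|>1}(f(x')-\ell)K(x-x')\,dx'\ge3\quad\text{for }|x|\le1/2.
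$$
Let $\chi\in C_c^\infty(B_1)$, $0\le\chi\le1=\chi(0)$, and let $u$ be the solution with $v(\cdot,0)=v_0=f-\delta\chi$, where $0<\delta\le1/8$. For a constant $A\ge\Lambda\|Lv_0\|_\infty$ independent of $\delta$,
$$
|v(x,t)-v_0(x)|\le At.
$$
Indeed, $\bar u=\varphi^{-1}(v_0+At)$ is a supersolution. By Lemma \ref{lem:H1} we may multiply the difference of the equations by approximations of $\operatorname{sign}_+(v-v_0-At)$, and we find that $\int(u-\bar u)_+\,dx$ does not increase. The lower bound is analogous.

Hence there is $t_1>0$, independent of $\delta$, such that the following holds for $0<t\le t_1$. If $\min_{\overline B_1}u(\cdot,t)\le s_0$, then every minimum point $x$ lies in $B_{1/2}$, and, $u$ being classical,
$$
\partial_tu(x,t)=-Lv(x,t)\ge\int_{|x'|>1}(v(x',t)-\ell)K(x-x')\,dx'\ge2.
$$
The first inequality is the positive maximum principle for $L$, applied to the function equal to $v(\cdot,t)$ in $B_1$ and to $v(x,t)$ outside. The minimum starts in $[s_0-\Lambda\delta,s_0)$ and grows at rate at least $2$ while it is below $s_0$. If $\delta$ is small, it reaches $s_0$ at a time $t_0\in(0,t_1)$. Let $x_0$ be a boundary point of the set of minimum points at that time, and put $Y_0=(x_0,t_0)$.

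Near $Y_0$ the set $\{u=s_0\}$ is a continuous graph $t=\mathcal T(x)$. By the choice of $x_0$, $\mathcal T$ is not constant in any neighbourhood of $x_0$. Moreover
$$
|\mathcal T(x')-\mathcal T(x)|\le C|v(x',\mathcal T(x))-v(x,\mathcal T(x))|.
$$
If $\nabla v$ vanished on the graph near $Y_0$, then $\mathcal T$ would have zero differential there, and would be constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}{\rm(i)}]
Since $\varphi\notin C^1$, there is $s_0$ such that
$$
\varphi[s,s']=\frac{\varphi(s')-\varphi(s)}{s'-s}
$$
has no limit as $s,s'\to s_0$. Suppose that the solution of Lemma \ref{lem:point} is classical. By (C), $v(\cdot,t)$ is locally bounded in $C^\mu$ for some $\mu>1$, locally uniformly in $t$. So $\nabla v$ is continuous in $Q$, and there is a point $Y_1$ as in \eqref{eq:point}. We move it to the origin and restrict $u$ to the plane spanned by $\nabla v(Y_1)$ and the time axis. Then $A=\partial_tu(0,0)$ and $B=\partial_xv(0,0)$ are positive.

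Given $\lambda>1$, take a rectangle centred at the origin in which $\partial_tu/A$ and $\partial_xv/B$ lie in $[1/\lambda,\lambda]$. There is $t_*>0$ such that, for $s$ close to $s_0$ and $0\le t\le2t_*$, the level set $\{u=s\}$ in this rectangle is a graph $x=X_s(t)$, continuous in $(s,t)$.

Let $s<s'$ be close to $s_0$. Starting at $(X_s(0),0)$, move forward in time until $u=s'$, and then to the left until $u=s$. Repeat these two moves until the time reached, $t'$, exceeds $t_*$. Up to a factor in $[1/\lambda,\lambda]$, each move in time has length $(s'-s)/A$, and each move in space has length $(\varphi(s')-\varphi(s))/B$. Therefore
$$
\lambda^{-2}\varphi[s,s']\le\frac BA\,\frac{X_s(0)-X_s(t')}{t'}\le\lambda^2\varphi[s,s'].
$$
As $s,s'\to s_0$ we have $t'\to t_*$, and the middle term converges. Hence $\limsup\varphi[s,s']\le\lambda^4\liminf\varphi[s,s']$. Letting $\lambda\to1$ we contradict the choice of $s_0$.
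\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}{\rm(ii)}]
Suppose that the solution of Lemma \ref{lem:point} with $s_0=0$ is classical. Since $\varphi\in C^1$, Subsection \ref{sec:cont} applies. The function $p=\partial_tv$ is continuous and positive near $Y_0$. So $D_k(p)\to0$ uniformly near $Y_0$, and some index is dominant for $p$ at all points near $Y_0$. By Lemma \ref{lem:quot}, the means $q_k\bar p_k$ of each $\partial_iv$ converge uniformly there. Thus $u$ and $v$ are $C^1$ near $Y_0$.

Take $Y_1$ as in \eqref{eq:point} in that neighbourhood. After a translation and a rotation, $Y_1=0$ and
$$
u(Y)=\xi x_1+\mu t+o(|Y|),\qquad\xi,\mu>0,
$$
where $|Y|$ is the Euclidean norm. We have
$$
\partial_tv+Lv=F:=(\varphi'(u)-1)\partial_tu.
$$
The function $F$ is square integrable in strips, and equals $\omega(u_+)\partial_tu$ in a half ball $B^-=\{|Y|<\varrho,\ t<0\}$. We use Duhamel's formula with the Poisson kernel $P(Y)=c_Nt|Y|^{-N-1}$. By the Cauchy--Schwarz inequality, the source outside $B^-$ contributes a Lipschitz function near $x=0$, and so does the initial term. Hence
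$$
\mathcal V(x)=\int_{B^-}P(x-x',-t')F(Y')\,dY'
$$
is Lipschitz continuous near $0$. The kernel $P$ is homogeneous of degree $-N$ in $\R^{N+1}$, and $F$ is bounded in $B^-$. Treating separately the regions $|Y'|<2h$ and $|Y'|>2h$, and using polar coordinates in the second, we get
$$
\frac{\mathcal V(he_1)-\mathcal V(0)}h=c\int_{\{|\vartheta|=1,\ \vartheta_t<0\}}\vartheta_1|\vartheta_t|\int_{2h}^\varrho F(r\vartheta)\frac{dr}r\,d\vartheta+O(1),\qquad c>0.
$$
Let $\Omega(h)=\int_h^1\omega(r)\,dr/r$, which tends to infinity as $h\to0$. For every fixed $A>0$ we have $\int_{2h}^\varrho\omega(Ar)\,dr/r=\Omega(h)+O(1)$. As $\omega$ is monotone, the inner integral divided by $\Omega(h)$ is bounded uniformly in $\vartheta$. It tends to $\mu$ if $\xi\vartheta_1+\mu\vartheta_t>0$, and to $0$ if $\xi\vartheta_1+\mu\vartheta_t<0$. The first set has positive measure, and $\vartheta_1>0$ on it. By dominated convergence, the difference quotient of $\mathcal V$ is asymptotic to a positive multiple of $\Omega(h)$. This is a contradiction.
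\end{proof}

\section{Extensions and comments}\label{sec:comments}

\noindent{\sc H\"older continuous derivatives.} The proof of Theorem \ref{th:main}(iii) works for every $\sigma$. If $\varphi\in C^{1,\gamma}$, then $\varepsilon_k$ and $D_k$ decay geometrically. Since $\mu_k$ has Lipschitz constant at most $Cr_k^{-2}$, it follows that $\partial_tu$ is H\"older continuous. Thus the full conclusion of \cite[Theorem 1.1]{VPQR} holds for every $\gamma>0$. If $\sigma<1$ and $\varphi$ is only $C^1$, Lemma \ref{lem:slice} and \eqref{eq:growth} give \eqref{eq:goal} for every $\mu<1$. So $\partial_tu$ has every H\"older exponent below $1-\sigma$.

\medskip

\noindent{\sc The critical order.} The nonlinearities of Theorem \ref{th:sharp}(ii) are convex and $C^1$. For them, all bounded weak solutions are classical when $\sigma\ne1$, but not when $\sigma=1$. At this order space and time scale alike, and the factor $r^{1-\sigma}$, which separates $\nabla v$ from $\partial_tv$ in Sections \ref{sec:large} and \ref{sec:small}, disappears.

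\medskip

\noindent{\sc The remaining case.} The exponent $\alpha_0$ in (B) can be taken independent of $\sigma\in[1/2,1)$; see \cite{SS}. Hence the proof of Theorem \ref{th:main}(i) covers every $\varphi$ satisfying \eqref{eq:up} when $\sigma<(1+\alpha_0(N,\Lambda))/2$. For larger $\sigma<1$, the hypothesis on $\varphi'$ enters only in Step 2 of the proof of Proposition \ref{prop:cone}, where it makes the blow-ups of $\varphi$ convex or concave. Whether uniform parabolicity alone suffices in that range remains open.

\end{document}
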